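\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\leta}{\langle\eta\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of well-posedness for MHD boundary layers]
{MHD boundary layers without monotonicity: a short proof of well-posedness in Sobolev spaces}
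\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Xie and Yang that the two-dimensional MHD boundary layer equations are locally well posed in weighted Sobolev spaces when the initial tangential magnetic field is bounded away from zero. Taking the magnetic stream function as normal coordinate is known to remove the loss of a tangential derivative, but the return to the physical variables has been regarded as costing regularity. We show that it costs none in the spaces of the theorem. The full result then follows from the contraction principle and one energy estimate for a linear symmetric system with constant diffusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

An incompressible conducting fluid whose Reynolds and magnetic Reynolds numbers are both of order $\ep^{-1}$ forms a layer of thickness $\sqrt\ep$ along a rigid, perfectly conducting wall. To describe the layer in two dimensions, one stretches the normal variable and the normal components of both fields by $\ep^{-1/2}$ and lets $\ep\to0$ in the equations of magnetohydrodynamics (MHD). This leads, see \cite{LXY,GP}, to the following problem for the velocity $(u_1,u_2)$ and the magnetic field $(h_1,h_2)$ in $\Omega=\bT\times\bR_+$:
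\begin{equation}\label{bl}
\begin{cases}
\p_tu_1+(u_1\p_x+u_2\p_y)u_1-(h_1\p_x+h_2\p_y)h_1+P_x=\mu\p_y^2u_1,\\
\p_th_1+\p_y(u_2h_1-u_1h_2)=\kappa\p_y^2h_1,\\
\p_xu_1+\p_yu_2=0,\qquad \p_xh_1+\p_yh_2=0,\\
(u_1,u_2,\p_yh_1,h_2)|_{y=0}=0,\qquad \lim_{y\to\infty}(u_1,h_1)=(U,H),\\
(u_1,h_1)|_{t=0}=(u_{10},h_{10}).
\end{cases}
\end{equation}
Here $\mu,\kappa>0$, and the given outer flow $(U,H,P)(t,x)$ obeys
\begin{equation}\label{match}
U_t+UU_x-HH_x+P_x=0,\qquad H_t+UH_x-HU_x=0 .
\end{equation}

Put $\ly=1+y$, and let $H^s_l=H^s_l(\Omega)$ be the space with norm
\[
\|g\|_{H^s_l}^2=\sum_{j+k\le s}\|\ly^{l+k}\p_x^j\p_y^kg\|_{L^2(\Omega)}^2 .
\]
The equations determine $\p_t^j(u_1,h_1)|_{t=0}$ from the data, through the recursion \eqref{rec} below. The \emph{compatibility conditions up to order $m$} require that $\p_t^ju_1$ and $\p_y\p_t^jh_1$, so computed, vanish at $y=0$ for $0\le j\le m$. We prove the following theorem.

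\begin{thm}\label{main}
Let $m\ge4$ be an integer and let $l\ge0$. Let $U,H,P\in W^{2m+1,\infty}((0,T)\times\bT)$ satisfy \eqref{match}. Suppose that
\[
\big(u_{10}-U(0,\cdot),\,h_{10}-H(0,\cdot)\big)\in H^{3m+2}_l,\qquad h_{10}\ge2\delta_0>0,
\]
and that the compatibility conditions hold up to order $m$. Then, for some $T_*\in(0,T]$, problem \eqref{bl} has exactly one solution with
\begin{equation}\label{reg1}
(u_1-U,h_1-H)\in\bigcap_{i=0}^mW^{i,\infty}(0,T_*;H_l^{m-i}).
\end{equation}
It satisfies $h_1\ge\delta_0$ and
\begin{equation}\label{reg2}
\begin{split}
(u_2+U_xy,h_2+H_xy)&\in\bigcap_{i=0}^{m-1}W^{i,\infty}(0,T_*;H_{-1}^{m-1-i}),\\
(\p_yu_2+U_x,\p_yh_2+H_x)&\in\bigcap_{i=0}^{m-1}W^{i,\infty}(0,T_*;H_{l}^{m-1-i}).
\end{split}
\end{equation}
When $l>\frac12$, it also satisfies
\begin{equation}\label{reg3}
(u_2+U_xy,h_2+H_xy)\in\bigcap_{i=0}^{m-1}W^{i,\infty}\big(0,T_*;L^\infty(\bR_+;H^{m-1-i}(\bT))\big).
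\end{equation}
\end{thm}

\begin{rem}
This contains the main theorem of Liu, Xie and Yang \cite[Theorem 1.1]{LXY}. They take $m\ge5$ and $\p_t^i(U,H,P)\in L^\infty(0,T;H^{2m+2-i}(\bT))$ for $i\le 2m+2$, which implies our hypothesis by Sobolev embedding. Their pointwise bounds on $\ly^{l+1}\p_y^i(u_{10},h_{10})$, $i=1,2$, need not be assumed. These differences are minor; our contribution is the proof.
\end{rem}

Let us recall what is known. The difficulty in \eqref{bl} is that $u_2$ and $h_2$ have one $x$-derivative fewer than $u_1$ and $h_1$. For the Prandtl equation, the same loss is overcome for monotone velocities by the Crocco transformation \cite{OS} or by cancellations in the energy estimates \cite{AWXY,MW}. Without monotonicity the linearized equation can be ill posed in Sobolev spaces \cite{GD}. Liu, Xie and Yang discovered that the condition $h_1>0$ can take the place of monotonicity. With $\psi=\int_0^yh_1$, they estimate the modified unknowns
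\begin{equation}\label{good}
\p_{t,x}^\beta(u_1,h_1)-\frac{\p_y(u_1,h_1)}{h_1}\,\p_{t,x}^\beta\psi,\qquad|\beta|=m .
\end{equation}
G\'erard-Varet and Prestipino \cite{GP} independently found a linear version of this cancellation, and Yang \cite{Y} interpreted it as differentiation along the magnetic field. Later work treats variable density \cite{GHY}, zero resistivity or viscosity \cite{LWXY,LX}, and the long-time behaviour of small solutions \cite{CRWZ,LXuY}.

The closest precedent for our argument is a second method, sketched in \cite[Section 5]{LXY}. In the coordinates $(t,x,\psi)$ the equations lose no derivative, so Picard iteration should apply. Huang, Liu and Yang \cite{HLY} carried this out for compressible flow; see also \cite{LiXie}. Both \cite{LXY} and \cite{HLY} remark that regularity is lost on going back to $(t,x,y)$. Accordingly, the Sobolev theorem of \cite{HLY} is stated in the new variables, and the result in the physical variables is a classical solution for smooth data.

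The change of variables, and the idea of iterating in the new variables, thus belong to these authors. We add two observations which turn them into a proof of the whole of Theorem \ref{main}.
\begin{enumerate}
\item The change of variables is a bijection of the positive-field part of the class \eqref{reg1} onto itself (Lemmas \ref{comp} and \ref{equiv}). Although $\psi$ and its tangential derivatives grow like $y$, they only occur multiplied by $\p_y$, and $H^m_l$ is built on the field $\ly\p_y$.
\item One identity, \eqref{ident}, relates the two systems for arbitrary functions, and not only for solutions. It gives the equivalence of the systems in both directions, and it also carries over the compatibility conditions.
\end{enumerate}
What remains is a contraction argument for a small unknown that vanishes to order $m$ at $t=0$. The linear operator has constant diffusion, so no second order commutator arises. There are no initial energies to follow through the iteration, and the term that is quadratic in the normal derivative is just a source term. The unknowns \eqref{good}, their equations and the equivalence of norms are not needed. Nor are the nonlinear boundary integrals, the regularized nonlinear system, or the second cancellation used for uniqueness in \cite{LXY}.

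The other devices are standard. Boundary terms are reduced by means of the equation as in \cite{MW,LXY}. Compatibility conditions are handled as for hyperbolic boundary problems, cf.\ \cite{RM}, and bounds in a high norm are paired with contraction in a low norm as in \cite{Maj}. No result of the papers cited is used in the proof.

Section \ref{S2} reduces Theorem \ref{main} to a problem in the new coordinates. Section \ref{S3} contains the linear estimate, and Section \ref{S4} solves the reduced problem. The calculus inequalities are proved in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Notation and inequalities}
For $\alpha=(i,j,k)\in\mathbb N^3$ let
\[
\p^\alpha=\p_t^i\p_x^j\p_y^k,\qquad D^\alpha=\ly^k\p^\alpha,\qquad Z=\ly\p_y,\qquad
\p_y^{-1}g=\int_0^yg,\qquad \cI g=\ly^{-1}\p_y^{-1}g .
\]
The operators $D^\alpha$ obey the Leibniz rule. Those with $|\alpha|\le s$ have the same linear span as the products of at most $s$ of the commuting fields $\p_t,\p_x,Z$. At a fixed time we set
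\[
\|g\|_s^2=\sum_{|\alpha|\le s}\|\ly^lD^\alpha g\|_{L^2(\Omega)}^2,\qquad
[b]_s=\sum_{|\alpha|\le s}\|D^\alpha b\|_{L^2(\Omega)+L^\infty(\Omega)} .
\]
Let $\cH^s$ and $\cM^s$ consist of the functions for which $\|g\|_s$, respectively $[b]_s$, is essentially bounded on the time interval under consideration. Thus $\cH^m$ is the space in \eqref{reg1}, and the time-independent elements of $\cH^s$ form $H^s_l$. The space $\cM^s$ is meant for coefficients. It contains $\cH^s$, the function $\ly^{-1}$, and all $W^{s,\infty}$ functions of $(t,x)$. We keep this notation when the normal variable is called $\eta$.

\begin{lem}\label{ineq}
The following hold at each fixed time.
\begin{enumerate}
\item[(i)] $\|D^\alpha b\|_{L^\infty}\le C[b]_{|\alpha|+2}$ and $\|\ly^lD^\alpha g\|_{L^\infty}\le C\|g\|_{|\alpha|+2}$.
\item[(ii)] If $|\beta|\le s$, $|\gamma|\le r$ and $|\beta|+|\gamma|\le s+r-3$, then $\|D^\beta b\,D^\gamma g\|_0\le C[b]_s\|g\|_r$. In particular, $\|bg\|_r\le C[b]_s\|g\|_r$ if $s\ge3$ and $0\le r\le s$.
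\item[(iii)] Let $s\ge3$. Then $[bc]_s\le C[b]_s[c]_s$, and if $\inf b>0$, then $[1/b]_s$ is bounded in terms of $[b]_s$ and $\inf b$.
\item[(iv)] $\|\cI g\|_{L^2}\le2\|g\|_{L^2}$, \ $Z\cI b=b-\cI b$, \ and $[\cI b]_s\le C[b]_s$.
\end{enumerate}
\end{lem}

\subsection{A coordinate transformation}
Write $w=(u,h)=(u_1,h_1)$, $w_0=(u_{10},h_{10})$, $W=(U,H)$, $e_1=(1,0)$, and
\[
A(w)=\begin{pmatrix}u&-h\\-h&u\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\mu&0\\0&\kappa\end{pmatrix},\qquad
\cB w=(u,\p_yh)|_{y=0}.
\]
The divergence and boundary conditions force $(u_2,h_2)=-\p_y^{-1}\p_xw$. For $w-W\in\cH^m$ the limit at infinity is automatic, and \eqref{bl} says that $\cB w=0$, $w(0)=w_0$, and
\[
\cE(w):=\p_tw+A(w)\p_xw-A(\p_y^{-1}\p_xw)\p_yw-\Lambda\p_y^2w+P_xe_1=0 .
\]

For a function $b$ bounded above and below by positive constants, define
\[
\Phi_b(t,x,y)=(t,x,\eta),\qquad \eta=\p_y^{-1}b .
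\]
The next lemma is a weighted form of the classical fact that Sobolev diffeomorphisms preserve the Sobolev space of the same order, cf.\ \cite{EM}.

\begin{lem}\label{comp}
Let $s\ge4$, $b\in\cM^s$ and $\inf b>0$. Then $\|g\circ\Phi_b^{-1}\|_0\le C\|g\|_0$ at each time, and $g\circ\Phi_b^{-1}\in\cH^s$ whenever $g\in\cH^s$.
\end{lem}

\begin{proof}
The map $\Phi_b$ is a $C^1$ diffeomorphism. Its Jacobian $b$ and the ratio $\leta/\ly$ are bounded above and below, which gives the first claim. By the chain rule, it pulls $\p_t$, $\p_x$ and $\leta\p_\eta$ back to
\[
V_1=\p_t-\frac{\cI\p_tb}{b}\,Z,\qquad V_2=\p_x-\frac{\cI\p_xb}{b}\,Z,\qquad V_3=\frac{\ly^{-1}+\cI b}{b}\,Z .
\]
The coefficients lie in $\cM^{s-1}$ by Lemma \ref{ineq}(iii),(iv). By (ii), each $V_i$ therefore maps $\cH^r$ into $\cH^{r-1}$ for $1\le r\le s$. So $V_{i_1}\cdots V_{i_r}g\in\cH^0$ for $r\le s$, and we apply the first claim to these functions.
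\end{proof}

\begin{rem}
For $b=h$, the functions $V_1w$ and $V_2w$ are the expressions \eqref{good} with $|\beta|=1$, and $hV_2=h_1\p_x+h_2\p_y$ is the field singled out in \cite{Y}. We never have to commute these fields with the equations.
\end{rem}

Let $\cP$ be the set of all $w=(u,h)$ with $w-W\in\cH^m$ and $\inf h>0$. For $w\in\cP$ put $\hat w=w\circ\Phi_h^{-1}$. On functions of $(t,x,\eta)$ define
\[
\cF(w):=h^{-2}\big(\p_tw+A(w)\p_xw+P_xe_1\big)-\Lambda\p_\eta^2w+(\kappa-\mu)h^{-1}\p_\eta h\,\p_\eta u\,e_1 .
\]

\begin{lem}\label{equiv}
The map $w\mapsto\hat w$ is a bijection of $\cP$. The initial values $w(0)$ and $\hat w(0)$ determine each other, and $\cB w=0$ if and only if $\cB\hat w=0$. When $\cB w=0$,
\begin{equation}\label{ident}
h^2\,\big(\cF(\hat w)\circ\Phi_h\big)=\cE(w)-\frac{\rho}{h}\,\p_yw,\qquad \rho:=\p_y^{-1}\cE_2(w),
\end{equation}
where $\cE_2$ is the second component of $\cE$; moreover, $\cE(w)=0$ if and only if $\cF(\hat w)=0$.
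\end{lem}

\begin{proof}
Since $W$ does not depend on the normal variable, Lemma \ref{comp} with $b=h$ gives $\hat w\in\cP$. The relation $d\eta=h\,dy$ is the same as $dy=d\eta/\hat h$. Hence the inverse map is $\hat w\mapsto\hat w\circ\Phi_{1/\hat h}^{-1}$, and it preserves $\cP$ by Lemma \ref{comp} with $b=1/\hat h$. Both maps act at each $(t,x)$ separately and fix the wall, and $\p_yw=h\p_\eta\hat w$. This proves the assertions on initial and boundary values.

Let $\cB w=0$ and $\psi=\p_y^{-1}h$, so that $h_2=-\p_x\psi$. Integration of $\cE_2(w)=\p_th+\p_y(u_2h-uh_2)-\kappa\p_y^2h$ from the wall yields
\[
\p_t\psi+u\p_x\psi+u_2h=\kappa\p_yh+\rho .
\]
With the derivatives of $\hat w$ evaluated at $\eta=\psi$, the chain rule now gives
\begin{gather*}
(\p_t+u\p_x+u_2\p_y)w=\p_t\hat w+u\p_x\hat w+(\kappa\p_yh+\rho)\p_\eta\hat w,\\
(h\p_x+h_2\p_y)w=h\p_x\hat w,\qquad \p_y^2w=h^2\p_\eta^2\hat w+\p_yh\,\p_\eta\hat w .
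\end{gather*}
Substituting these in $\cE(w)$ we obtain \eqref{ident}. If $\cE(w)=0$, then $\rho=0$ and so $\cF(\hat w)=0$. If $\cF(\hat w)=0$, the second component of \eqref{ident} reads $h\p_y(\rho/h)=0$. As $\rho$ vanishes at the wall, $\rho=0$, and then $\cE(w)=0$.
\end{proof}

\subsection{The reduced problem}
The hypotheses on the initial data enter only through the next lemma.

\begin{lem}\label{approx}
On some interval $[0,T_0]$, with $0<T_0\le\min\{T,1\}$, there is $w^a\in\cP$ with $w^a(0)=w_0$ whose transform $\bar w=(\bar u,\bar h)=\widehat{w^a}$ satisfies
\begin{equation}\label{bar}
\bar w-W,\ \p_\eta\bar w\in\cH^{m+1},\qquad \bar h\ge\tfrac32\delta_0,\qquad \cB\bar w=0,\qquad \|\cF(\bar w)(t)\|_0\le Ct^m .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{match}, $W_t+A(W)W_x+P_xe_1=0$. Since $A$ is linear, with $p=w-W$ we have
\begin{equation}\label{Ep}
\cE(w)=\p_tp-\Lambda\p_y^2p+A(w)\p_xp+A(p)W_x-A(\cI\p_xw)Zp .
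\end{equation}
Let $W_j=\p_t^jW(0)\in W^{2m+1-j,\infty}(\bT)$. The formal time derivatives of $w$ at $t=0$ are $w_j=W_j+p_j$, where $p_0=w_0-W_0$ and
\begin{equation}\label{rec}
p_{j+1}=\Lambda\p_y^2p_j-\sum_{i=0}^j\binom ji\Big(A(w_i)\p_xp_{j-i}+A(p_{j-i})\p_xW_i-A(\cI\p_xw_i)Zp_{j-i}\Big).
\end{equation}
Compatibility means that $\cB w_j=0$ for $j\le m$. We claim that
\[
Z^kp_j\in H_l^{2m+1-j}\qquad\text{for } 0\le j\le m,\quad 0\le k\le m+1-j .
\]
For $j=0$ this follows from $p_0\in H_l^{3m+2}$. Assume it up to some $j<m$, and let $s=2m-j$ and $k\le m-j$. As $\p_y^2=\ly^{-2}(Z-1)Z$, we have $Z^k\p_y^2p_j\in H_l^s$. The other terms of \eqref{rec} are sums of products $bg$, where $b$ is a component of $w_i$, $\p_xW_i$ or $\cI\p_xw_i$, and $g$ is a component of $p_{j-i}$, $\p_xp_{j-i}$ or $Zp_{j-i}$. For $k'\le k$, the induction hypothesis and Lemma \ref{ineq}(iv) give $Z^{k'}b\in\cM^s$ and $Z^{k'}g\in H^s_l$. Hence $Z^k(bg)\in H^s_l$, and the claim follows.

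In particular $p_j,\p_yp_j\in H_l^{m+1}$ for $j\le m$. Set
\[
w^a=W+\sum_{j=0}^m\frac{t^j}{j!}p_j-e^{-y}\Big(U-\sum_{j=0}^m\frac{t^j}{j!}\p_t^jU(0)\Big)e_1 .
\]
Then $w^a-W$ and $\p_yw^a$ lie in $\cH^{m+1}$, $\cB w^a=\sum_j\frac{t^j}{j!}\cB w_j=0$, and $\p_t^jw^a(0)=w_j$ for $j\le m$. Since $\p_th^a$ is bounded, $h^a\ge\frac32\delta_0$ for a short time. Lemma \ref{comp} with $s=m+1$, applied to $w^a-W$ and to $\p_yw^a/h^a$, gives the regularity in \eqref{bar}.

Finally, $\cE(w^a)\in\cH^m$ by \eqref{Ep}, and \eqref{rec} says that its time derivatives of order less than $m$ vanish at $t=0$. So $\|\cE(w^a)\|_0\le Ct^m$. The last term of \eqref{ident} is $\cI\cE_2(w^a)\,Zw^a/h^a$, which obeys the same bound by Lemma \ref{ineq}(i),(iv). Thus $\|\cF(\bar w)\|_0\le Ct^m$.
\end{proof}

We can now formulate the problem that will actually be solved. Hats are dropped from the unknown.

\begin{thm}\label{red}
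Let $\bar w$ satisfy \eqref{bar} on $[0,T_0]$. For some $T_*\in(0,T_0]$, the problem
\begin{equation}\label{redpb}
\cF(w)=0,\qquad\cB w=0,\qquad w(0)=\bar w(0)
\end{equation}
has a solution $w\in\cP$ on $[0,T_*]$ with $h\ge\delta_0$. On each interval $[0,T']\subset[0,T_*]$ it is the only solution in $\cP$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{red}]
By Lemmas \ref{equiv} and \ref{approx}, the solution of \eqref{redpb} is the transform of a solution $w$ of \eqref{bl} which satisfies \eqref{reg1} and $h\ge\delta_0$.

Let $g=-\p_x(w-W)\in\cH^{m-1}$. Then $(u_2+U_xy,h_2+H_xy)=\p_y^{-1}g$. For $|\alpha|\le m-1$, the function $\ly^{-1}D^\alpha\p_y^{-1}g$ equals $\cI\p^\alpha g$ if $k=0$, and $D^{(i,j,k-1)}g$ if $k\ge1$. Both are bounded in $L^2(\Omega)$, so \eqref{reg2} holds. If $l>\frac12$, then for $k=0$ the Cauchy--Schwarz inequality gives $\sup_y\|\p_y^{-1}\p^\alpha g\|_{L^2(\bT)}\le C\|\p^\alpha g\|_0$, which is \eqref{reg3}.

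Let $w'$ be any solution in the class \eqref{reg1}, and let $[0,t_1]$ be the largest interval on which $w'=w$. Suppose that $t_1<T_*$. Since $\p_th'$ is bounded, $h'\ge\delta_0/2$ on $[0,T']$ for some $T'>t_1$. There $w'\in\cP$, so $w'=w$ by Lemma \ref{equiv} and Theorem \ref{red}. This contradicts the choice of $t_1$.
\end{proof}

\section{A priori estimates}\label{S3}

On a time interval $[0,\tau]$ with $\tau\le1$, consider the linear operator
\[
L=a\p_t+S\p_x-\Lambda\p_\eta^2,
\]
where $a$ is a scalar function, $S$ is a symmetric $2\times2$ matrix function, and
\begin{equation}\label{coef}
a\ge1/K,\qquad [a]_m+[S]_m\le K\qquad\text{on }[0,\tau].
\end{equation}
Its energy norms are
\[
\tn v_r=\sup_{0\le t\le\tau}\|v\|_r+\Big(\int_0^\tau\|\p_\eta v\|_r^2\,dt\Big)^{1/2}.
\]

\begin{prop}\label{apriori}
Let $r=0$ or $r=m$. If $v\in\cH^{r+2}$, $\cB v=0$, and $\p_t^jv(0)=0$ for $j\le r$, then
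\begin{equation}\label{est}
\tn v_r\le C\int_0^\tau\|Lv\|_r\,dt,
\end{equation}
where $C$ depends only on $K,m,l,\mu,\kappa$.
\end{prop}

\begin{proof}
Let $\omega$ be a power of $\leta$, and write $J(q)=\int_\bT(\Lambda\p_\eta q\cdot q)|_{\eta=0}\,dx$. Integration by parts gives
\begin{multline*}
\frac d{dt}\int_\Omega a\omega^2|q|^2+2\int_\Omega\omega^2\Lambda\p_\eta q\cdot\p_\eta q\\
=\int_\Omega\omega^2\big(2Lq+(\p_ta)q+(\p_xS)q\big)\cdot q-4\int_\Omega\omega\omega'\Lambda\p_\eta q\cdot q-2J(q).
\end{multline*}
Since $|\omega'|\le C\omega$, we get, with $\nu=\min\{\mu,\kappa\}$,
\begin{equation}\label{basic}
\frac d{dt}\int_\Omega a\omega^2|q|^2+\nu\|\omega\p_\eta q\|_{L^2}^2
\le C\|\omega q\|_{L^2}^2+2\|\omega Lq\|_{L^2}\|\omega q\|_{L^2}+2|J(q)| .
\end{equation}

Put $f=Lv$ and $N=\int_0^\tau\|f\|_r\,dt$. For $\alpha=(i,j,k)$ with $|\alpha|\le r$, take $q=\p^\alpha v$ and $\omega=\leta^{l+k}$. As $\Lambda$ is constant,
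\begin{equation}\label{comm}
Lq=\p^\alpha f-[\p^\alpha,a]\p_tv-[\p^\alpha,S]\p_xv .
\end{equation}
After multiplication by $\leta^k$, the commutators are sums of terms $D^\beta a\,D^\gamma v$ and $D^\beta S\,D^\gamma v$ with $1\le|\beta|,|\gamma|\le r$ and $|\beta|+|\gamma|\le r+1\le m+r-3$. So Lemma \ref{ineq}(ii) yields
\[
\|\omega Lq\|_{L^2}\le\|f\|_r+C\|v\|_r .
\]

If $k=0$, then $\cB q=0$ and $J(q)=0$. If $k\ge1$, so that $r=m$, we use the equation. We have $\Lambda\p_\eta q=\p^{(i,j,k-1)}G$, where $G=\Lambda\p_\eta^2v=a\p_tv+S\p_xv-f$. The derivatives of $f$ of order less than $m$ vanish at $t=0$, whence $\|f\|_{m-1}\le\int_0^t\|\p_tf\|_{m-1}\le N$. Lemma \ref{ineq}(ii) then gives
\[
\|G\|_{m-1}\le C\|v\|_m+N,\qquad \|\p_\eta G\|_{m-1}\le C\big(\|v\|_m+\|\p_\eta v\|_m\big)+\|f\|_m .
\]
Writing $-J(q)$ as the integral over $\Omega$ of $\p_\eta(\p^{(i,j,k-1)}G\cdot q)$, we find
\begin{align*}
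|J(q)|&\le\|G\|_{m-1}\|\p_\eta v\|_m+\|\p_\eta G\|_{m-1}\|v\|_m\\
&\le C\big(\|v\|_m+N\big)\|\p_\eta v\|_m+C\|v\|_m^2+\|f\|_m\|v\|_m .
\end{align*}

Now sum \eqref{basic} over $|\alpha|\le r$ and absorb $\|\p_\eta v\|_r$ by Young's inequality. The energy $E=\sum_\alpha\int_\Omega a\omega^2|q|^2$ is comparable to $\|v\|_r^2$, vanishes at $t=0$, and satisfies
\[
E'+\frac\nu2\|\p_\eta v\|_r^2\le C\big(E+\|f\|_r\|v\|_r+N^2\big).
\]
Gronwall's lemma gives $\tn v_r^2\le C(N\tn v_r+N^2)$, which implies \eqref{est}.
\end{proof}

\section{Local-in-time existence and uniqueness}\label{S4}

We now prove Theorem \ref{red}.

\subsection{Existence}
Call a function $g$ with $\int_0^\tau\|g\|_m\,dt<\infty$ \emph{flat} if $\p_t^jg(0)=0$ for all $j<m$. By Taylor's formula, this is equivalent to $\|g(t)\|_0=o(t^{m-1})$ as $t\to0$. A flat function keeps its regularity when it is extended by zero to $t<0$.

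\begin{prop}\label{linear}
Assume \eqref{coef}. For every flat $f$ there is a unique flat $v\in\cH^m$ with $Lv=f$ and $\cB v=0$. It satisfies \eqref{est} with $r=m$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{est} with $r=0$.

\emph{Step 1: smooth data.} Suppose that all derivatives of $a$ and $S$ are bounded and that $f\in C_c^\infty((0,\tau]\times\overline\Omega)$. We use Galerkin's method with $\omega=\leta^{l+m+2}$. Let $Y$ be the space of $\phi\in C_c^\infty(\overline\Omega;\bR^2)$ whose first component vanishes at $\eta=0$, normed by $\|\omega\phi\|_{L^2}+\|\omega\p_\eta\phi\|_{L^2}$. Using trigonometric polynomials in $x$, choose increasing finite-dimensional subspaces $Y_n$ which are invariant under $\p_x$ and have dense union. Let $v_n(t)\in Y_n$ solve the linear system of ordinary differential equations
\begin{equation}\label{gal}
\int_\Omega(a\p_tv_n+S\p_xv_n-f)\cdot\omega^2\phi+\int_\Omega\Lambda\p_\eta v_n\cdot\p_\eta(\omega^2\phi)=0\quad(\phi\in Y_n),\qquad v_n(0)=0 .
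\end{equation}
Each $v_n$ is smooth and vanishes on the initial time interval where $f$ does.

For $\alpha=(i,j,0)$, the function $q=\p^\alpha v_n$ takes values in $Y_n$ and satisfies \eqref{gal} with $f$ replaced by the right side of \eqref{comm} for $v_n$. The choice $\phi=q$ gives \eqref{basic}, with that right side in place of $Lq$ and without $J$. Sum over $i+j\le r$, for any $r$, and apply Gronwall's lemma. This bounds $\omega q$ and $\omega\p_\eta q$ in $L^2((0,\tau)\times\Omega)$, uniformly in $n$.

A weak limit $v$ inherits these bounds, has vanishing first component at $\eta=0$, and satisfies \eqref{gal} for all $\phi\in Y$. Hence $\Lambda\p_\eta^2v=a\p_tv+S\p_xv-f$. Induction on the number of normal derivatives gives $\omega\p^\alpha v\in L^2((0,\tau)\times\Omega)$ for every $\alpha$, so $v\in\cH^{m+2}$. Integrating by parts in \eqref{gal} gives the Neumann condition for the second component. Thus Proposition \ref{apriori} applies to $v$.

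\emph{Step 2: general data.} Let $\varrho\in C_c^\infty((0,1)^3)$ be nonnegative with integral one. For $0<\ep\le\frac12$ put
\[
M_\ep g(t,x,\eta)=\int g\big((1-\ep)t+\ep\tau\sigma_1,\ x+\ep\sigma_2,\ e^{\ep\sigma_3}\leta-1\big)\varrho(\sigma)\,d\sigma .
\]
This is a mollifier in the variables $(t,x,\log\leta)$ which only uses values in $[0,\tau]\times\Omega$. It commutes with $\p_x$ and $Z$, and with $\p_t$ up to the factor $1-\ep$. So $M_\ep a$ and $M_\ep S$ are as in Step 1 and satisfy \eqref{coef} with $CK$ in place of $K$. They converge uniformly to $a$ and $S$.

Extend $f$ by zero to $t<0$, and let $f_\ep=\chi(\ep\eta)M_\ep[f(\cdot-2\ep)]$, where the shift is in time and $\chi\in C_c^\infty(\bR)$ equals one near $0$. Then $f_\ep$ is as in Step 1, $f_\ep\to f$ in distributions, and $\int_0^\tau\|f_\ep\|_m\le C\int_0^\tau\|f\|_m$ because $f$ is flat. The corresponding solutions obey $\tn{v_\ep}_m\le C\int_0^\tau\|f\|_m$. A subsequence converges weakly in $H^m((0,\tau)\times\Omega)$. The equation, the bound, and the traces at $t=0$ and $\eta=0$ all pass to the limit.
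\end{proof}

We look for the solution of \eqref{redpb} in the form $w=(u,h)=\bar w+v$. Let $\bar p=\bar w-W$. By \eqref{match}, we have $\cF(w)=L_wv-f(v)$, where
\begin{align*}
L_w&=h^{-2}\p_t+h^{-2}A(w)\p_x-\Lambda\p_\eta^2,\\
f(v)&=\Lambda\p_\eta^2\bar p-h^{-2}\big(\p_t\bar p+A(w)\p_x\bar p+A(\bar p+v)W_x\big)-(\kappa-\mu)h^{-1}\p_\eta h\,\p_\eta u\,e_1 .
\end{align*}
For small $R>0$ take $\tau=T_*=R^2$, and let $X$ be the set of flat $v$ with $\tn v_m\le R$. By weak compactness, $X$ is complete for the distance $\tn{v-v'}_0$. In the rest of this subsection, constants are independent of $R$ and of $v,v'\in X$.

If $R$ is small, Lemma \ref{ineq}(i) gives $h\ge\delta_0$ for all $v\in X$. By (iii), the coefficients of $L_w$ then satisfy \eqref{coef} with a fixed $K$. By (ii) and \eqref{bar},
\begin{equation}\label{fhigh}
\|f(v)\|_m\le C\big(1+\|\p_\eta v\|_m^2\big),\qquad\text{and so}\qquad\int_0^{T_*}\|f(v)\|_m\,dt\le CR^2 .
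\end{equation}
Since $W$, $\bar p$, $v$, $v'$ and their first derivatives are bounded, we also have the pointwise inequality
\begin{equation}\label{lip}
|f(v)-f(v')|\le C\big(|v-v'|+|\p_\eta(v-v')|\big).
\end{equation}
Take $v'=0$ here. As $f(0)=-\cF(\bar w)$, and $v$ and $\p_\eta v$ are flat, we get $\|f(v)(t)\|_0=o(t^{m-1})$. Thus $f(v)$ is flat.

Proposition \ref{linear} now provides a flat function $\Gamma v$ with
\[
L_w\Gamma v=f(v),\qquad\cB\,\Gamma v=0,
\]
and $\tn{\Gamma v}_m\le CR^2$ by \eqref{fhigh}. Hence $\Gamma$ maps $X$ into itself if $R$ is small. With $w'=\bar w+v'$,
\begin{equation}\label{diff}
L_w(\Gamma v-\Gamma v')=f(v)-f(v')-(L_w-L_{w'})\Gamma v' .
\end{equation}
The operator $L_w-L_{w'}$ has order one, with coefficients bounded by $C|v-v'|$, and the first derivatives of $\Gamma v'$ are bounded. So the right side of \eqref{diff} obeys the bound in \eqref{lip}, and \eqref{est} with $r=0$ gives
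\[
\tn{\Gamma v-\Gamma v'}_0\le C\sqrt{T_*}\,\tn{v-v'}_0=CR\,\tn{v-v'}_0 .
\]
For small $R$, the map $\Gamma$ therefore has a fixed point $v\in X$. Then $w=\bar w+v$ belongs to $\cP$, solves \eqref{redpb}, and has $h\ge\delta_0$.

\subsection{Uniqueness}
Let $w=\bar w+v$ and $w'=\bar w+v'$ be solutions of \eqref{redpb} in $\cP$ on $[0,T']$, and put $q=v-v'$. Then $q(0)=0$, $\cB q=0$, and
\[
L_wq=f(v)-f(v')-(L_w-L_{w'})v' .
\]
As above, $|L_wq|\le C(|q|+|\p_\eta q|)$, where $C$ now depends on the two solutions. Inequality \eqref{basic} with $\omega=\leta^l$ and Young's inequality give
\[
\frac d{dt}\int_\Omega h^{-2}\omega^2|q|^2\le C\int_\Omega h^{-2}\omega^2|q|^2 .
\]
Hence $q=0$. This proves Theorem \ref{red}, and with it Theorem \ref{main}. \qed

\appendix
\section{Some inequalities}

\begin{proof}[Proof of Lemma \ref{ineq}]
(i) Apply the embedding $H^2\subset L^\infty$ to $D^\alpha b$ and to $\ly^lD^\alpha g$ on each strip $\bT\times(n,n+1)$. On such a strip the $L^2$ norm is controlled by the norm of $L^2(\Omega)+L^\infty(\Omega)$, uniformly in $n$.

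(ii) Either $|\beta|\le s-2$ or $|\gamma|\le r-2$. In the first case $D^\beta b$ is bounded, by (i). In the second, $\ly^lD^\gamma g$ lies in $L^2\cap L^\infty$, by (i), and its product with $D^\beta b\in L^2+L^\infty$ lies in $L^2$. The bound for $\|bg\|_r$ follows from the Leibniz rule.

(iii) For $|\alpha|\le s$, both $D^\alpha(bc)$ and $D^\alpha(1/b)$ are sums of products of factors $D^\beta b$, $D^\gamma c$ of total order at most $s$, multiplied in the second case by powers of $1/b$. Since $2(s-1)>s$, at most one factor has order greater than $s-2$. That factor lies in $L^2+L^\infty$, and the others are bounded by (i).

(iv) The first assertion is Hardy's inequality, and the second is a direct computation. The operator $\cI$ is also bounded on $L^\infty$, hence on $L^2+L^\infty$, and it commutes with $\p_t$ and $\p_x$. Together with $Z\cI b=b-\cI b$, this gives the third.
\end{proof}

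\end{document}
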